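# Optimal-order, parameter-robust, divergence-preserving cut finite elements for the Darcy interface problem

Claude

*Autonomous unpublished manuscript*

**Abstract.** Frachon, Hansbo, Nilsson and Zahedi proved an $O(h^{k+1/2})$ error bound for a divergence-preserving cut finite element method for Darcy flow with a fracture. We add one symmetric, local, consistent term to their method and prove order $h^{k+1}$ under the same regularity. The new velocity bound is independent of the pressure and of the fracture parameters, and it holds for Lipschitz interfaces. For the unchanged method we prove order $h^{k+1}$ for the pressure under elliptic regularity. We also show that its $L^2$ velocity error can really lose half an order.

## 1. Known results and what is new

Let $\Omega\subset\mathbb R^d$, $d=2,3$, be a bounded Lipschitz polytope, split into two Lipschitz domains $\Omega_1,\Omega_2$ by $\Gamma=\Omega\cap\partial\Omega_1=\Omega\cap\partial\Omega_2$. The problem is
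$$
\begin{aligned}
&\eta u+\nabla p=f,\quad \operatorname{div}u=g &&\text{in }\Omega_1\cup\Omega_2,\\
&[p]=\eta_\Gamma\{u\cdot n\},\quad \{p\}=\hat p+\xi\eta_\Gamma[u\cdot n]&&\text{on }\Gamma,
\end{aligned}
$$
with $p=p_B$ on $\partial\Omega_p$ and $u\cdot n=0$ on the rest $\partial\Omega_u$ of the boundary. Here $[q]=q_1-q_2$, $\{q\}=(q_1+q_2)/2$, and on $\Gamma$ the normal $n$ points out of $\Omega_1$. The matrix $\eta$ is measurable, symmetric, bounded and uniformly positive definite. The functions $\eta_\Gamma,\xi\ge0$ are bounded and measurable. We write $\|\cdot\|_m$ for the piecewise $H^m$ norm.

**Previous results.** For $\mathbf{RT}_k\times Q_k$, smooth $\Gamma$ and fixed parameters, the main theorem of [1] bounds the velocity, divergence, interface flux and pressure errors by
$$
Ch^{k+1/2}\big(\|u\|_{k+1}+\|\operatorname{div}u\|_{k+1}+\|p\|_{k+1}\big).\tag{1}
$$
The lowest-order method goes back to [2]. To my knowledge, (1) is the best bound available for this problem with unfitted $H(\operatorname{div})$ elements of arbitrary order. The closest related results are as follows.

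- Lehrenfeld, van Beeck and Voulis [3] obtain optimal rates when the *pressure* is prescribed on an unfitted boundary. The interface term that causes the loss in (1) is then absent.
- Frachon, Nilsson and Zahedi [4] obtain optimal rates for a prescribed *flux*. Their proof covers $k=0$ and boundaries that are flat in each element.
- Badia et al. [5] treat unfitted flux conditions for all $k$ with an $h^{-1}$ penalty, as Puppi [6] did earlier without preserving the divergence. The stability theorem of [5] assumes elliptic regularity, and its pressure-robust bound is for pure pressure conditions.
- Burman, Hansbo and Larson [7] obtain bounds uniform in a Robin parameter for primal methods, which do not give an $H(\operatorname{div})$-conforming velocity.

**New results.**

1. A corrected method with the same unknowns and the same mass equation has order $h^{k+1}$ (Theorem 1). Its velocity error is at most $Ch^{k+1}\|u\|_{k+1}$, with $C$ independent of $p$, $\eta_\Gamma$, $\xi$ and the cut. No elliptic regularity is used. For $\mathbf{BDM}_{k+1}$ the velocity has order $h^{k+2}$.
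2. Under elliptic regularity, the pressure of the *unchanged* method has order $h^{k+1}$, and that of the corrected method superconverges (Theorem 2).
3. The unchanged method does not satisfy Theorem 1. For $k=0$ its $L^2$ velocity error attains the rate (1), and for every $k$ it locks as $\eta_\Gamma\to\infty$ (Theorem 3).
4. The same construction gives an optimal, pressure-robust method of any order for flux conditions on unfitted Lipschitz boundaries (Theorem 4).

As in the analysis of [1], all integrals are exact.

The correction combines several known ideas: the Robin weights of Juntunen and Stenberg [8], coarse boundary patches as in Girault and Glowinski [9], the averaged Poincaré operator [10], and a modified load in the spirit of Linke [11]. The main tool is a Fortin operator that preserves both the stabilized divergence and the fluxes through the patches (Lemma 4).

## 2. The methods and the theorems

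### Notation and hypotheses

Unsubscripted norms and inner products are those of $L^2(\Omega_1\cup\Omega_2)$. Let $\nu_i$ be the outer normal of $\Omega_i$, and put
$$
Nv=\begin{pmatrix}v_1\cdot\nu_1\\ v_2\cdot\nu_2\end{pmatrix},\qquad
\hat{\mathbf p}=\begin{pmatrix}\hat p\\ \hat p\end{pmatrix},\qquad
\alpha=\eta_\Gamma\begin{pmatrix}\xi+\frac14&\xi-\frac14\\ \xi-\frac14&\xi+\frac14\end{pmatrix}\ge0 .
$$
The interface conditions read $(p_1,p_2)^T=\hat{\mathbf p}+\alpha Nu$. Set
$$
a(v,w)=(\eta v,w)+(\alpha Nv,Nw)_\Gamma,\qquad
\mathcal L(v)=(f,v)-(p_B,v\cdot n)_{\partial\Omega_p}-(\hat{\mathbf p},Nv)_\Gamma .
$$
Throughout, $(u,p)$ is a piecewise $H^1$ solution. Call $v$ *admissible* if each $v_i\in H(\operatorname{div};\Omega_i)$ has an $L^2$ normal trace that vanishes on $\partial\Omega_u$. For such $v$, Green's formula gives
$$
a(u,v)-(\operatorname{div}v,p)=\mathcal L(v).\tag{2}
$$

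Take a shape-regular, quasi-uniform simplicial mesh of $\Omega$ of size $h\le h_0$, fitted to $\partial\Omega_p$ and $\partial\Omega_u$. Let $\mathcal T_i$ consist of the closed elements that meet $\Omega_i$, and let $D_i$ be their union.

On $\mathcal T_i$, let $Q^i$ be the discontinuous polynomials of degree $k$. Let $V^i$ be $\mathbf{RT}_k$ or $\mathbf{BDM}_{k+1}$, with zero normal component on $\partial\Omega_u$. Put $\bar m=k+1$ for $\mathbf{RT}_k$ and $\bar m=k+2$ for $\mathbf{BDM}_{k+1}$. Write $V_h=V^1\times V^2$, $Q_h=Q^1\times Q^2$ and $\|w\|_h^2=\sum_i\|w_i\|^2_{D_i}$. A superscript $e$ denotes the Stein extension from each $\Omega_i$.

The ghost penalties of [1] are
$$
\begin{aligned}
s_u(v,w)&=\tau_u\sum_i\sum_{F\in\mathcal F_i}\sum_{j=0}^{k+1}h^{2j+1}([D^j_{n_F}v_i],[D^j_{n_F}w_i])_F,\\
s_p(r,q)&=\tau_b\sum_i\sum_{F\in\mathcal F_i}\sum_{j=0}^{k}h^{2j+1}([D^jr_i],[D^jq_i])_F,
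\end{aligned}
$$
with seminorms $|\cdot|_{s_u}$ and $|\cdot|_{s_p}$. Each $F\in\mathcal F_i$ is shared by two elements of $\mathcal T_i$, at least one of which meets $\overline\Gamma$. Put $\langle r,q\rangle=(r,q)+s_p(r,q)$. We make two assumptions.

**(H1)** $\|v\|_h\lesssim\|v\|+|v|_{s_u}$ on $V_h$, and $\|q\|_h^2\lesssim\langle q,q\rangle$ on $Q_h$.

This is the standard property of both full and macro-element stabilization [1, §3].

**(H2)** Call a boundary face $F\subset\partial\Omega$ of $\mathcal T_i$ *full* if $F\subset\partial\Omega_i$. Every non-full boundary face $F$ lies within $O(h)$ of a full face $F'$ in the same hyperplane and with the same type of boundary condition. Each $\Omega_i$ is either *grounded* ($\partial\Omega_p$ contains a nonempty relatively open part of $\partial\Omega_i$) or *floating* ($\partial\Omega_i\cap\partial\Omega_p$ is null).

Hypothesis (H2) is automatic for an interior interface and small $h$.

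Constants in $\lesssim$ may depend on the domains, $k$, the mesh regularity, the bounds on $\eta$, the stabilization parameters, and the constants in (H1), (H2) and the patch construction below. They never depend on $h$, the cut, or $\alpha$.

We use the standard interpolation and inverse estimates [12]. We also use the trace inequality
$$\|w\|^2_{T\cap\partial\Omega_i}\lesssim h^{-1}\|w\|_T^2+h\|\nabla w\|_T^2.$$
For Lipschitz $\Omega_i$ it follows by extending $w$ from $T$ with scaled bounds and applying $\|w\|_{\partial\Omega_i}^2\lesssim\|w\|_{\Omega_i}\|w\|_{H^1(\Omega_i)}$.

As in [5], define $P_hq\in Q_h$ by $\langle P_hq,r\rangle=(q,r)$ for all $r\in Q_h$. Then
$$
\|q^e-P_hq\|_h+|P_hq|_{s_p}\lesssim h^t\|q\|_t,\qquad 0\le t\le k+1.\tag{3}
$$
Indeed, let $\Pi$ be the elementwise $L^2$ projection. Then $\rho=P_hq-\Pi q^e$ satisfies $\langle\rho,\rho\rangle=(q-\Pi q^e,\rho)-s_p(\Pi q^e,\rho)$. Polynomials have no jumps, so the Bramble–Hilbert lemma gives $|\Pi q^e|_{s_p}\lesssim h^t\|q\|_t$. Now use (H1).

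The **original method** [1] seeks $(u_h,p_h)\in V_h\times Q_h$ with
$$
a(u_h,v)+s_u(u_h,v)-\langle\operatorname{div}v,p_h\rangle=\mathcal L(v),\qquad
\langle\operatorname{div}u_h,q\rangle=(g,q)\tag{O}
$$
for all $(v,q)\in V_h\times Q_h$. We impose no mean-value constraint on $Q_h$, since $\hat p$ fixes the pressure level.

### Patches

Each $O\in\{\Omega,\Omega_1,\Omega_2\}$ is a bounded Lipschitz domain. It therefore has the following standard corkscrew and uniformity properties, for some $K\ge1$.

- For $x\in\overline O$ and small $r$, some $y\in O$ satisfies $|x-y|\le Kr$ and $\operatorname{dist}(y,\partial O)\ge r$.
- Any $x,y\in O$ are joined in $O$ by a curve of length at most $K|x-y|$ whose distance from $\partial O$ is at least $K^{-1}\operatorname{dist}(\{x,y\},\partial O)$.

An element is *$i$-deep* if it contains a point of $\Omega_i$ at distance at least $3Kh$ from $\partial\Omega_i$. A *short chain* is a sequence of $O(1)$ mesh elements in which consecutive ones share a face. The elements that meet a curve in $\Omega$ are face-connected, so we have:

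**(F1)** Every point of $D_i$ is within $O(h)$ of an $i$-deep element. Such an element lies in $\Omega_i$ and has no face in $\mathcal F_i$.

**(F2)** Two elements at distance $O(h)$ are joined by a short chain. If both are $i$-deep, the chain can be taken inside $\Omega_i$.

Partition $\Gamma$ into *patches* $\gamma$ of diameter $O(h)$, each of which has a *gate*. A gate is a short chain from a 1-deep to a 2-deep element that meets $\Gamma$ only in $\gamma$.

Such partitions always exist. By (F1) and (F2), there is a constant $\rho_0$ such that every ball $B(x,\rho_0h)$ with $x\in\Gamma$ contains a short chain from a 1-deep to a 2-deep element. Take the Voronoi cells of a maximal $2\rho_0h$-separated subset of $\Gamma$.

An element that meets $\Gamma$ belongs to at most one gate. Hence a ball of radius $O(h)$ meets only $O(1)$ patches. Let $\Lambda$ be the patchwise constants, let $\Pi_0$ denote patchwise averaging, and set
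$$Z=\{y\in L^2(\Gamma)^2:\Pi_0y=0\}.$$

### Local potentials

For each $\gamma$ and $i$, choose a ball $B$ of radius $h$, within $O(h)$ of $\gamma$, such that $(x,y]\subset\Omega_i$ for all $x\in\gamma$ and $y\in B$. To find one, move a fixed multiple of $h$ inward along the axis of a Lipschitz chart. Define $\Phi=(\Phi_1,\Phi_2)$ by
$$
\Phi_iw(x)=\frac1{|B|}\int_B\int_0^1w_i(x+t(y-x))\cdot(x-y)\,dt\,dy,\qquad x\in\gamma .
$$

**Lemma 1.** There is $C_\Phi\lesssim1$ such that $\|\Phi(\eta v)\|_\Gamma^2\le C_\Phi h\,(\eta v,v)$ for all $v\in L^2$. If $q$ is piecewise $H^1$, then $q_i|_\Gamma-\Phi_i\nabla q\in\Lambda$.

*Proof.* The ball $B_{x,t}=x+t(B-x)$ has radius $th$. It lies in $B(x,Cth)$ and in an $O(h)$-neighbourhood $\omega_\gamma\subset\Omega_i$ of $\gamma$. Since $|\Gamma\cap B(z,r)|\lesssim r^{d-1}$, Fubini's theorem gives
$$
\int_\gamma\frac1{|B_{x,t}|}\int_{B_{x,t}}|w|^2\lesssim(th)^{-1}\|w\|^2_{\omega_\gamma}.
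$$
By the Cauchy–Schwarz and Minkowski inequalities,
$$\|\Phi_iw\|_\gamma\lesssim h\int_0^1(th)^{-1/2}dt\,\|w\|_{\omega_\gamma}\lesssim h^{1/2}\|w\|_{\omega_\gamma}.$$
The sets $\omega_\gamma$ have bounded overlap, which proves the first claim. For smooth $q$ we have $\Phi_i\nabla q=q_i-|B|^{-1}\int_Bq_i$ on $\gamma$. The second claim follows by density. ∎

### The corrected method

Fix $\beta\ge4C_\Phi$ and put
$$
Rv=\alpha Nv+\Phi(\eta v),\qquad R_0=\Phi f-\hat{\mathbf p}.
$$
By Lemma 1, the exact solution satisfies
$$
Ru-R_0=(p_1,p_2)^T-\Phi\nabla p\in\Lambda^2.\tag{4}
$$
Let $M=(\alpha+\beta hI)^{-1}$. Define $G:L^2(\Gamma)^2\to Z$ on each patch by
$$
G\chi=M\Big(\chi-\big(\textstyle\int_\gamma M\big)^{-1}\int_\gamma M\chi\Big).
$$
Then $G\chi$ is the unique $z\in Z$ with $((\alpha+\beta h)z,y)_\Gamma=(\chi,y)_\Gamma$ for all $y\in Z$. In particular, $G$ is symmetric and vanishes on $\Lambda^2$.

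The **corrected method** seeks $(u_h,p_h)\in V_h\times Q_h$ with
$$
\begin{aligned}
a(u_h,v)+s_u(u_h,v)-\big(G(Ru_h-R_0),Rv\big)_\Gamma-\langle\operatorname{div}v,p_h\rangle&=\mathcal L(v),\\
\langle\operatorname{div}u_h,q\rangle&=(g,q)
\end{aligned}\tag{C}
$$
for all $(v,q)\in V_h\times Q_h$. The new term couples only velocity unknowns near a common patch. The numerical interface flux is
$$\hat u_h=Nu_h-z_h,\qquad z_h=G(Ru_h-R_0).$$
It has the same patch integrals as $Nu_h$.

In all statements, $m$ and $t$ are integers with $1\le m\le\bar m$ and $0\le t\le k+1$.

**Theorem 1.** Method (C) has a unique solution, and $\operatorname{div}u_h=P_hg$. In particular, $\operatorname{div}u_h=0$ if $g=0$. Moreover,
$$
\|u^e-u_h\|_h+|u_h|_{s_u}+h^{1/2}\|N(u-u_h)\|_\Gamma+\|\alpha^{1/2}(Nu-\hat u_h)\|_\Gamma\lesssim h^m\|u\|_m,\tag{5}
$$
$$
\|g^e-\operatorname{div}u_h\|_h\lesssim h^t\|g\|_t,\qquad
\|p^e-p_h\|_h\lesssim C_\alpha h^m\|u\|_m+h^t\|p\|_t.\tag{6}
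$$
Here $C_\alpha=1$ if $\eta_\Gamma,\xi$ are constants of any size, or if both subdomains are grounded. Otherwise $C_\alpha=1+\|\alpha\|_\infty^{1/2}$.

Taking $m=t=k+1$ replaces $h^{k+1/2}$ by $h^{k+1}$ in (1), with the interface flux approximated by $\hat u_h$.

Only the next theorem uses elliptic regularity, in the following form.

**(R)** For every $\sigma\in L^2$, the problem with $g=\sigma$ and all other data zero has a solution $(w,\theta)$ with $\|w\|_1+\|\theta\|_1\le C_R\|\sigma\|$.

For example, (R) holds if $\Omega$ is convex, $\partial\Omega_p=\partial\Omega$, $\Gamma$ is smooth and closed, $\eta$ is smooth on each $\overline\Omega_i$, and $\eta_\Gamma,\xi$ are positive constants [13].

**Theorem 2.** Method (O) has a unique solution, and $\operatorname{div}u_h=P_hg$. Under (R), with constants that also depend on $C_R$,
$$
\|P_hp-p_h\|_h\lesssim h^{t+1}\|g\|_t+\begin{cases}(h+\|\alpha\|_\infty)\,h^m\|u\|_m&\text{for (O)},\\ h^{m+1}\|u\|_m&\text{for (C)}.\end{cases}
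$$
By (3), the unchanged method therefore satisfies $\|p^e-p_h\|_h=O(h^{k+1})$ under the regularity in (1).

**Theorem 3.** Let $d=2$, $\eta=I$, $\partial\Omega_p=\partial\Omega$, and let $\xi>0$ be constant. Let $u_h$ solve (O).

(a) Take $\mathbf{RT}_0\times Q_0$ and any fixed constant $\eta_\Gamma>0$. There are a straight interface and uniform meshes with $h\to0$ and no small cuts such that, on each mesh, some smooth solution with $p=0$, $g=0$ has
$$\|u-u_h\|\ge c\,h^{1/2}\|u\|_1>0.$$

(b) For every $k$ there are an analytic closed interface and a polynomial solution, independent of $\eta_\Gamma$, such that on every sufficiently fine mesh
$$\liminf_{\eta_\Gamma\to\infty}\|u-u_h\|\ge c\,h^{1/2}.$$

In both parts, $c>0$ is independent of $h$.

## 3. A Fortin operator that preserves patch fluxes

Fix $i$ and write $O,D,\mathcal T,Q,\nu$ for $\Omega_i,D_i,\mathcal T_i,Q^i,\nu_i$. Let $V^\circ\subset V^i$ consist of the fields with zero normal component on all of $\partial\Omega$. For $(q,\lambda)\in Q\times\Lambda$, put
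$$
c(v;q,\lambda)=\langle\operatorname{div}v,q\rangle-(v\cdot\nu,\lambda)_\Gamma,\qquad
S(q,\lambda)=\sup_{0\ne v\in V^\circ}\frac{c(v;q,\lambda)}{\|v\|_D}.
$$
Write $e_T=1_T/|T|$.

**Lemma 2.** Let $r\in Q$ and the numbers $(\delta_\gamma)$ be supported within $O(h)$ of a point $x\in D$, and suppose $\int_Or=\sum_\gamma\delta_\gamma$. Then there is $v\in V^\circ$, supported within $O(h)$ of $x$, with
$$
\operatorname{div}v=r\text{ on }D,\qquad\int_\gamma v\cdot\nu=\delta_\gamma\ \text{ for all }\gamma,\qquad
\|v\|_D\lesssim h\|r\|_D+h^{1-d/2}\max_\gamma|\delta_\gamma|.
$$

*Proof.* We build the field on the background mesh and then restrict it to $\mathcal T$. Sending unit flux along a short chain from $T$ to $T'$ gives an $\mathbf{RT}_0$ field $w_{TT'}$. It has divergence $e_T-e_{T'}$, zero normal trace on $\partial\Omega$, and norm $\lesssim h^{1-d/2}$. Fix an $i$-deep element $T^*$ near $x$.

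*Step 1.* On each $T$, the mean-zero polynomial $r-(\int_Tr)e_T$ is the divergence of a local field with zero normal trace and norm $\lesssim h\|r\|_T$. Add these fields and the fields $(\int_Tr)w_{TT^*}$. The sum $v'$ satisfies
$$\operatorname{div}v'=r-\Big(\int_Dr\Big)e_{T^*},\qquad\|v'\|_D\lesssim h\|r\|_D.$$

*Step 2.* Let $b_\gamma$ be the chain field of the gate of $\gamma$, starting at its $i$-deep end $T_\gamma$. The other end is not in $\mathcal T$, so $\operatorname{div}b_\gamma=e_{T_\gamma}$ on $D$. The field vanishes on $\Gamma\setminus\gamma$, so the divergence theorem on $O$ gives $\int_\gamma b_\gamma\cdot\nu=1$. Therefore
$$
v''=v'+\sum_\gamma\Big(\delta_\gamma-\int_\gamma v'\cdot\nu\Big)b_\gamma
$$
has the required patch fluxes. The sum has $O(1)$ nonzero terms, and $|\int_\gamma v'\cdot\nu|\lesssim h^{d/2}\|r\|_D$.

*Step 3.* On $D$ we now have $\operatorname{div}v''-r=\sum_T\kappa_Te_T$. The sum runs over $O(1)$ $i$-deep elements near $x$, and $|\kappa_T|\lesssim h^{d/2}\|r\|_D+\max|\delta_\gamma|$. Integration over $O$ gives $\sum\kappa_T=\sum\delta_\gamma-\int_Or=0$. Put $v=v''-\sum\kappa_Tw_{TT^*}$, using chains inside $O$ as (F2) allows. This corrects the divergence and changes no patch flux. ∎

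**Lemma 3.** For each $(q,\lambda)\in Q\times\Lambda$ there is a continuous piecewise linear function $\phi$ with
$$
\|\nabla\phi\|_D+h^{-1}\|q-\phi\|_D+h^{-1}|q|_{s_p}+h^{-1/2}\|\lambda-\phi\|_\Gamma\lesssim S(q,\lambda).
$$

*Proof.* Write $S=S(q,\lambda)$. For each $T\in\mathcal T$, choose an $i$-deep element $T^*$ within $O(h)$. Let $\bar q_T$ be the mean of $q$ over $T^*$, and let $\bar q$ be the piecewise constant function with these values. By (F1), $\langle e_{T^*},q\rangle=\bar q_T$.

Apply Lemma 2 to two families of data.

- For touching $T,T'\in\mathcal T$, take $\tau=\bar q_T-\bar q_{T'}$, $r=\tau(e_{T^*}-e_{T'^*})$ and $\delta=0$.
- For $T\in\mathcal T$ meeting $\gamma$, take $\tau=\bar q_T-\lambda_\gamma$, $r=\tau e_{T^*}$, $\delta_\gamma=\tau$, and all other fluxes zero.

Each resulting field satisfies $c(v;q,\lambda)=\tau^2$ and $\|v\|_D\lesssim h^{1-d/2}|\tau|$. The supports have bounded overlap. Testing with the sum of all these fields gives
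$$
h^{d-2}\Big(\sum_{T\cap T'\ne\emptyset}|\bar q_T-\bar q_{T'}|^2+\sum_{T\cap\gamma\ne\emptyset}|\bar q_T-\lambda_\gamma|^2\Big)\lesssim S^2.\tag{7}
$$
In particular, $|\bar q|_{s_p}\lesssim hS$.

Let $\rho=q-\bar q$. For each $T$, apply Lemma 2 with $r=\rho1_T-(\int_{T\cap O}\rho)e_{T^*}$ and $\delta=0$. The sum $v$ of these fields satisfies $\|v\|_D\lesssim h\|\rho\|_D$ and
$$
c(v;q,\lambda)=\langle\rho,q\rangle-(\rho,\bar q)_O=\langle\rho,\rho\rangle+s_p(\rho,\bar q).
$$
Hence $\langle\rho,\rho\rangle\lesssim hS(\|\rho\|_D+|\rho|_{s_p})$. By (H1), $\|\rho\|_D+|\rho|_{s_p}\lesssim hS$.

At each vertex of $\mathcal T$, let $\phi$ take the value $\bar q_T$ of one adjacent $T\in\mathcal T$. On any $T\in\mathcal T$,
$$|\phi-\bar q_T|+h|\nabla\phi|\lesssim\max_{T'\cap T\ne\emptyset}|\bar q_T-\bar q_{T'}|.$$
Since $|\Gamma\cap T|\lesssim h^{d-1}$, the claim follows from (7) and the bound on $\rho$. ∎

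**Lemma 4.** Let $u\in H^m(O)^d$, $1\le m\le\bar m$, with $u\cdot\nu=0$ on $\partial O\cap\partial\Omega_u$. There is $Iu\in V^i$ with
$$
\operatorname{div}Iu=P_h\operatorname{div}u,\qquad\Pi_0\big((u-Iu)\cdot\nu\big)=0,
$$
$$
\|u^e-Iu\|_D+h^{1/2}\|(u-Iu)\cdot\nu\|_\Gamma+|Iu|_{s_u}\lesssim h^m\|u\|_m .
$$

*Proof.* Write $U=u^e$ and $\mathcal E=h^m\|u\|_m$. For a discrete field $v$, put
$$
J(v)=\|U-v\|_D+h\|\operatorname{div}(U-v)\|_D+h^{1/2}\|(U-v)\cdot\nu\|_{\partial O}+|v|_{s_u}+h|\operatorname{div}v|_{s_p}.
$$
The canonical interpolant $v^0$ of $U$ satisfies $J(v^0)\lesssim\mathcal E$. For the last two terms, subtract a polynomial approximation of $U$ on each pair of adjacent elements. Inverse estimates give $J(v+w)\le J(v)+C\|w\|_D$ for discrete $w$.

*Step 1: the outer boundary.* We modify $v^0$ to deal with non-full boundary faces, if there are any.

For a non-full face $F$ in $\partial\Omega_u$, set the degrees of freedom on $F$ to zero. The change has norm $\lesssim h^{1/2}\|U\cdot n\|_F$. Let $P$ be the averaged Taylor polynomial of $U$, of degree $m-1$, on a ball $B\supset F\cup F'$ of radius $O(h)$. The faces are coplanar and $U\cdot n=0$ on $F'$, so
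$$
\|U\cdot n\|_F\lesssim\|U-P\|_F+\|P\cdot n\|_{F'}\lesssim\|U-P\|_{F\cup F'}\lesssim h^{m-1/2}|U|_{H^m(B)}.
$$

For a non-full face $F$ in $\partial\Omega_p$, add $\int_{F\cap\partial O}(U-v^0)\cdot n$ times the unit-flux $\mathbf{RT}_0$ function of $F'$.

After these changes, $v^0\in V^i$ and still $J(v^0)\lesssim\mathcal E$. Put $e=U-v^0$. Then $e\cdot\nu=0$ on $\partial O\cap\partial\Omega_u$. The set $\partial O\cap\partial\Omega_p$ is divided into pieces of diameter $O(h)$ on which $e\cdot\nu$ has mean zero. Each piece consists of a full face and the sets $F\cap\partial O$ assigned to it.

Let $\phi$ be continuous and piecewise linear. Joining points by curves in $O$ shows that its oscillation on a piece is $\lesssim h^{1-d/2}\|\nabla\phi\|_{D\cap B}$, for a ball $B$ of radius $O(h)$ around the piece. Consequently,
$$
|(e\cdot\nu,\phi)_{\partial O\cap\partial\Omega}|\lesssim h^{1/2}\|e\cdot\nu\|_{\partial O}\|\nabla\phi\|_D\lesssim\mathcal E\|\nabla\phi\|_D.\tag{8}
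$$

*Step 2: the constraints.* Define
$$\ell(q,\lambda)=(\operatorname{div}u,q)_O-(u\cdot\nu,\lambda)_\Gamma-c(v^0;q,\lambda).$$
With $\phi$ from Lemma 3, Green's formula gives
$$
\begin{aligned}
\ell(q,\lambda)={}&(\operatorname{div}e,q-\phi)_O-(e,\nabla\phi)_O+(e\cdot\nu,\phi-\lambda)_\Gamma\\
&+(e\cdot\nu,\phi)_{\partial O\cap\partial\Omega}-s_p(\operatorname{div}v^0,q).
\end{aligned}
$$
By Lemma 3, (8) and the bound on $J(v^0)$, we have $|\ell(q,\lambda)|\lesssim\mathcal E\,S(q,\lambda)$.

Thus $c(\cdot\,;q,\lambda)\mapsto\ell(q,\lambda)$ is a well-defined functional of norm $\lesssim\mathcal E$ on a subspace of $(V^\circ)'$. By the Hahn–Banach theorem in finite dimensions, there is $v^1\in V^\circ$ with $c(v^1;\cdot,\cdot)=\ell$ and $\|v^1\|_D\lesssim\mathcal E$. Take $Iu=v^0+v^1$. ∎

## 4. Proofs of Theorems 1 and 2

We apply $I$ on each side and write $\mathcal E=h^m\|u\|_m$. Define
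$$
\begin{aligned}
\mathfrak a((v,z),(w,y))&=(\eta v,w)-(\Phi(\eta v),y)_\Gamma-(\Phi(\eta w),z)_\Gamma+\beta h(z,y)_\Gamma,\\
\mathbb A((v,z),(w,y))&=\mathfrak a((v,z),(w,y))+(\alpha(Nv-z),Nw-y)_\Gamma .
\end{aligned}
$$
Lemma 1 and $\beta\ge4C_\Phi$ give $2|(\Phi(\eta v),z)_\Gamma|\le\frac12\big((\eta v,v)+\beta h\|z\|_\Gamma^2\big)$. So $\mathfrak a$ is an inner product, and
$$
\mathfrak a((v,z),(v,z))\simeq\|v\|^2+h\|z\|_\Gamma^2.\tag{9}
$$

The first equation of (C) and the definition of $z_h\in Z$ are together equivalent to
$$
\mathbb A((u_h,z_h),(v,y))+s_u(u_h,v)-\langle\operatorname{div}v,p_h\rangle=\mathcal L(v)-(R_0,y)_\Gamma\tag{10}
$$
for all $(v,y)\in V_h\times Z$. To see this, take $y=0$ and $v=0$ in turn. By (2) and (4), for admissible $v$ and $y\in Z$,
$$
\mathbb A((u,0),(v,y))-(\operatorname{div}v,p)=\mathcal L(v)-(R_0,y)_\Gamma.\tag{11}
$$

### Solvability and divergence

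In both methods, the mass equation says $\operatorname{div}u_h=P_hg$. The divergence bound in (6) is then (3).

Both systems are square, so it suffices to consider zero data. Test (10) with $(u_h,z_h)$, or (O) with $u_h$. This gives $u_h=0$, and $z_h=0$ for (C). It follows that $S(p_{h,i},0)=0$. The function $\phi$ in Lemma 3 is then constant on $\Omega_i$, zero on $\Gamma$, and equal to $p_{h,i}$. Hence $p_h=0$.

### The velocity in Theorem 1

Put
$$E=(u_h-u,z_h),\qquad\epsilon=\hat u_h-Nu,\qquad\sigma=p_h-P_hp.$$
Subtracting (11) from (10) gives
$$
\mathfrak a(E,(v,y))+(\alpha\epsilon,Nv-y)_\Gamma+s_u(u_h,v)=\langle\operatorname{div}v,\sigma\rangle\qquad\forall(v,y)\in V_h\times Z.\tag{12}
$$
Let $E_I=(Iu-u,N(Iu-u))$. By Lemma 4, the pair $(v,y)=E-E_I$ lies in $V_h\times Z$ and has $\operatorname{div}v=0$. It also satisfies $Nv-y=\epsilon$. Therefore
$$
\mathfrak a(E,E)+\|\alpha^{1/2}\epsilon\|_\Gamma^2+|u_h|_{s_u}^2=\mathfrak a(E,E_I)+s_u(u_h,Iu).
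$$
The forms on the right do not involve $\alpha$. By Cauchy–Schwarz, (9) and Lemma 4,
$$
\mathfrak a(E,E)+\|\alpha^{1/2}\epsilon\|_\Gamma^2+|u_h|_{s_u}^2\le\mathfrak a(E_I,E_I)+|Iu|_{s_u}^2\lesssim\mathcal E^2.\tag{13}
$$
Applying (H1) and the inverse trace inequality to $u_h-Iu$ completes the proof of (5).

### The pressure in Theorem 1

Let $\lambda=\Pi_0(\alpha\epsilon)$. For $v\in V_h$, take $y=Nv-\Pi_0Nv$ in (12). Since $h^{1/2}\|y\|_\Gamma\lesssim\|v\|_h$, estimate (13) gives
$$
|\langle\operatorname{div}v,\sigma\rangle-(Nv,\lambda)_\Gamma|\lesssim\mathcal E\|v\|_h.\tag{14}
$$
So $S(\sigma_i,\lambda_i)\lesssim\mathcal E$. Let $\kappa_i$ be the mean over $\Omega_i$ of the function $\phi$ from Lemma 3. The Poincaré and trace inequalities on $\Omega_i$ give
$$
\|\sigma_i-\kappa_i\|_{\Omega_i}+\|\lambda_i-\kappa_i\|_\Gamma+h^{-1}|\sigma_i|_{s_p}\lesssim\mathcal E.\tag{15}
$$
It remains to bound $\kappa_i$.

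*Suppose $\Omega_i$ is grounded.* Fix a smooth field $w$ on $\overline\Omega_i$ with $\int_{\Omega_i}\operatorname{div}w=1$ and zero normal trace outside $\partial\Omega_p$. Then $Iw$ is bounded and has zero patch fluxes. Using it in (14), with zero on the other side, gives $|(\operatorname{div}w,\sigma_i)_{\Omega_i}|\lesssim\mathcal E$. By (15), $|\kappa_i|+\|\lambda_i\|_\Gamma\lesssim\mathcal E$.

*Suppose $\Omega_i$ is floating.* By (15), $|\kappa_i|\lesssim\mathcal E+|\int_\Gamma\lambda_i|$. Since $\int_\Gamma\lambda=\int_\Gamma\alpha\epsilon$, estimate (13) bounds the last term by $C\|\alpha\|_\infty^{1/2}\mathcal E$.

If $\alpha$ is constant, this can be improved. Mass conservation on the floating side gives
$$\int_\Gamma\epsilon_i=\int_{\Omega_i}(P_hg-g)=0.$$
Let $j\neq i$. If $\Omega_j$ also floats, then $\int_\Gamma\lambda=0$. If $\Omega_j$ is grounded, then $|\alpha_{ij}|\le\alpha_{jj}$ gives
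$$
\Big|\int_\Gamma\lambda_i\Big|=\Big|\alpha_{ij}\int_\Gamma\epsilon_j\Big|\le\Big|\alpha_{jj}\int_\Gamma\epsilon_j\Big|=\Big|\int_\Gamma\lambda_j\Big|\lesssim\mathcal E .
$$

In all cases $|\kappa_i|\lesssim C_\alpha\mathcal E$. Now (15), (H1) and (3) prove (6), and Theorem 1 follows. ∎

### Proof of Theorem 2

For either method, let $(w,\theta)$ be given by (R) for $\sigma=p_h-P_hp$. By Lemma 4, $\langle\operatorname{div}Iw,\sigma\rangle=\|\sigma\|^2$. By (3), the quantity
$$
X:=(P_hg-g,\theta)=(P_hg-g,\theta-P_h\theta)-s_p(P_hg,P_h\theta)
$$
satisfies $|X|\lesssim h^{t+1}\|g\|_t\|\sigma\|$.

*Method (C).* Put $W=(Iw-w,N(Iw-w))$ and test (12) with $(w,0)+W\in V_h\times Z$. Identity (11) for $(w,\theta)$ gives $\mathbb A(E,(w,0))=X$. The $\alpha$ term in $\mathbb A(E,W)$ vanishes. Hence, by (13) and Lemma 4 with $m=1$,
$$
\|\sigma\|^2=X+\mathfrak a(E,W)+s_u(u_h,Iw)\lesssim\big(h^{t+1}\|g\|_t+h\mathcal E\big)\|\sigma\|.
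$$
Also $|\sigma|_{s_p}\lesssim h\mathcal E$ by (15). Conclude with (H1).

*Method (O).* With $e=u_h-u$, the error equation is
$$
a(e,v)+s_u(u_h,v)=\langle\operatorname{div}v,\sigma\rangle\qquad\forall v\in V_h.\tag{16}
$$
Let $\varkappa^2=1+\|\alpha\|_\infty/h$. Testing with $u_h-Iu$ gives
$$a(e,e)+|u_h|_{s_u}^2\le a(Iu-u,Iu-u)+|Iu|_{s_u}^2\lesssim\varkappa^2\mathcal E^2.$$
Testing with $Iw$, and using (2) for $(w,\theta)$, gives
$$
\|\sigma\|^2=X+a(e,Iw-w)+s_u(u_h,Iw)\lesssim\big(h^{t+1}\|g\|_t+\varkappa^2h\mathcal E\big)\|\sigma\|.
$$
Finally, $a(v,v)+|v|_{s_u}^2\lesssim\varkappa^2\|v\|_h^2$ on $V_h$, so (16) implies $S(\sigma_i,0)\lesssim\varkappa^2\mathcal E$. Lemma 3 gives $|\sigma|_{s_p}\lesssim\varkappa^2h\mathcal E$. Conclude with (H1). ∎

## 5. Proof of Theorem 3

Write $\operatorname{curl}\psi=(-\partial_y\psi,\partial_x\psi)$. In this section constants may depend on $\xi$, and in part (a) also on $\eta_\Gamma$.

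### Part (a)

Let $\Omega=(0,1)\times(-\frac12,\frac12)$, $\Gamma=\{y=0\}$ and $\Omega_1=\{y<0\}$. Use squares of side $h$, with $1/h$ odd, each split by its rising diagonal. Every cut triangle has at least a quarter of its area on each side. Thus $\|v\|_h+|v|_{s_u}\lesssim\|v\|$ on $V_h$.

Put $a_{2l}=(lh,h/2)$ and $a_{2l+1}=(lh,-h/2)$. The interface crosses the edge $[a_j,a_{j+1}]$ at $x_j=jh/2$. For continuous piecewise linear $\psi$, put $\delta_j=\psi(a_{j+1})-\psi(a_j)$. Then
$$
\operatorname{curl}\psi\cdot n=\partial_x\psi=(\delta_j+\delta_{j-1})/h\qquad\text{on }(x_{j-1},x_j).
$$

*The test function.* Fix $0\ne\chi\in C_c^\infty(1,2)$, and set $L=h^{-1/2}$ and $\chi_j=\chi(j/L)$. Let $\psi^*$ equal $(-1)^jh\chi_j$ at $a_j$ and zero at all other vertices. Put $v=(\operatorname{curl}\psi^*,0)\in V_h$. It is divergence-free, bounded, and supported on $O(L)$ triangles, so $\|v\|_h\lesssim h^{3/4}$. Moreover $Nv=(\mu,0)^T$, where
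$$\mu=\mu_j=(-1)^{j+1}(\chi_{j+1}-\chi_{j-1})\qquad\text{on }(x_{j-1},x_j).$$
We have $|\mu_j+\mu_{j+1}|\lesssim L^{-2}$, and only $O(L)$ of these sums are nonzero. So for every continuous piecewise linear $\psi$ on $D_i$,
$$
|(\partial_x\psi,\mu)_\Gamma|=\tfrac12\Big|\sum_j\delta_j(\mu_j+\mu_{j+1})\Big|\lesssim L^{-3/2}\|\nabla\psi\|_{D_i}=h^{3/4}\|\nabla\psi\|_{D_i}.\tag{17}
$$

*The solution.* Fix $\varphi\in C_c^\infty(-1,1)$ with $\varphi(0)=1$. Set
$$
\Psi=h\,\varphi(y/h)\cos(2\pi x/h)\,\chi'\big(2x/(Lh)\big),\qquad u=(\operatorname{curl}\Psi,-\operatorname{curl}\Psi),\qquad p=0.
$$
This solves the problem with $f=u$, $g=0$, $p_B=0$ and $\hat p=-2\xi\eta_\Gamma\partial_x\Psi$. The support of $\Psi$ has area $O(h^{3/2})$, so
$$\|u\|\lesssim h^{3/4},\qquad\|u\|_1\lesssim h^{-1/4}.$$
Since $\Psi(x_j,0)=(-1)^jh\chi'(j/L)$,
$$
(\partial_x\Psi,\mu)_\Gamma=-h\sum_j(\chi_{j+1}-\chi_{j-1})\Big(\chi'\big(\tfrac jL\big)+\chi'\big(\tfrac{j-1}L\big)\Big)=-h\Big(4\int\chi'^2+o(1)\Big).
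$$
Hence $|(\alpha Nu,Nv)_\Gamma|=2\xi\eta_\Gamma|(\partial_x\Psi,\mu)_\Gamma|\gtrsim h$.

*Conclusion.* Each $u_{h,i}$ is a divergence-free $\mathbf{RT}_0$ field on a rectangle. It is therefore the curl of a continuous piecewise linear function, and (17) applies. By (16),
$$
h\lesssim|(\alpha Nu,Nv)_\Gamma|=\big|(\alpha Nu_h,Nv)_\Gamma+(u_h-u,v)+s_u(u_h,v)\big|\lesssim h^{3/4}\big(\|u_h\|+\|u\|\big).
$$
For small $h$ it follows that $\|u-u_h\|\gtrsim h^{1/4}\gtrsim h^{1/2}\|u\|_1$.

### Part (b)

Choose $l$ with $2l-1>k+1$, and put $H=x^{2l}+y^{2l}-1$. Let $\Omega=(-2,2)^2$ and $\Gamma=\{H=0\}$. Take $u=\operatorname{curl}H$ on both sides and $p=0$. Since $Nu=0$, this solves the problem for every $\eta_\Gamma$, with $f=u$ and all other data zero.

Testing (O) with $u_h$ gives $a(u_h,u_h)+|u_h|_{s_u}^2\le\|u\|^2$. On a fixed mesh, $u_h$ is therefore bounded as $\eta_\Gamma\to\infty$, and every limit point $u_*$ satisfies $Nu_*=0$.

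Consider a triangle whose interior meets $\Gamma$. On it, write $u_{*,i}=(A,B)$ with $\deg A,\deg B\le k+1$. The polynomial $Ax^{2l-1}+By^{2l-1}$ vanishes on an arc of the irreducible curve $H=0$. So it equals $YH$ for a polynomial $Y$ with $\deg Y\le k$. Comparing terms of degree at most $k$ gives $Y=0$. Then $y^{2l-1}$ divides $A$, so $A=B=0$.

Thus $u_*$ vanishes on all these triangles. They cover $\Gamma$, so their total area is $\gtrsim h$, and $|u|\gtrsim1$ on them. Hence $\|u-u_*\|\gtrsim h^{1/2}$. ∎

## 6. Flux conditions on an unfitted boundary

Let $O=\Omega_2$ with $\overline O\subset\Omega$. Consider
$$\eta u+\nabla p=f,\quad\operatorname{div}u=g\quad\text{in }O,\qquad u\cdot\nu=u_B\quad\text{on }\Gamma=\partial O.$$
All forms and norms now refer to this side only. Write $\tilde v=(1-\Pi_0)(v\cdot\nu)$ and $\tilde u_B=(1-\Pi_0)u_B$.

We seek $u_h\in V^2$ and $(p_h,\lambda_h)\in(Q^2\times\Lambda)/\mathbb R(1,1)$ such that, for all $(v,q,\mu)\in V^2\times Q^2\times\Lambda$,
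$$
\begin{aligned}
\mathfrak a((u_h,\tilde u_h-\tilde u_B),(v,\tilde v))+s_u(u_h,v)-c(v;p_h,\lambda_h)&=(f,v)-(\Phi f,\tilde v)_\Gamma,\\
c(u_h;q,\mu)&=(g,q)-(u_B,\mu)_\Gamma .
\end{aligned}
$$

**Theorem 4.** This symmetric system has a unique solution. It satisfies $\operatorname{div}u_h=P_hg$ and
$$
\|u^e-u_h\|_h\lesssim h^m\|u\|_m,\qquad
\inf_{\kappa\in\mathbb R}\|p^e-p_h-\kappa\|_h\lesssim h^m\|u\|_m+h^t\|p\|_t.
$$

*Proof.* Since $c(v;1,1)=0$ and $\int_Og=\int_\Gamma u_B$, the system is well defined and square on the quotient. For zero data, (9) gives $u_h=0$. Lemma 3 then shows that $p_h$ and $\lambda_h$ equal a common constant. This proves unique solvability.

The second equation gives $\operatorname{div}u_h=P_hg$ and $\Pi_0((u_h-u)\cdot\nu)=0$. By Lemma 1 and Green's formula,
$$\mathfrak a((u,0),(v,\tilde v))-c(v;P_hp,\Pi_0p)=(f,v)-(\Phi f,\tilde v)_\Gamma.$$
Hence $E=(u_h-u,(u_h-u)\cdot\nu)$ satisfies
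$$\mathfrak a(E,(v,\tilde v))+s_u(u_h,v)=c(v;p_h-P_hp,\lambda_h-\Pi_0p).$$
For $v=u_h-Iu$ the right side vanishes and $(v,\tilde v)=E-E_I$. This gives (13) without the $\alpha$ term, and hence the velocity bound. The same identity then gives $S(p_h-P_hp,\lambda_h-\Pi_0p)\lesssim\mathcal E$. The pressure bound follows as in (15), using (H1) and (3). ∎
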